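\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\DD}{\mathbf D}
\newcommand{\jet}{\bar{\mathbf D}}
\newcommand{\nn}{\mathbf n}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Derivatives of killed diffusions: All orders]{Probabilistic representation of the derivatives of a killed diffusion semigroup: All orders under Schauder regularity}
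\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We represent the derivatives of any order $k$ of a killed diffusion semigroup, up to the boundary, through an obliquely reflected diffusion and a linear matrix equation, some of whose rows are reset to zero at the boundary. For $k\ge3$ we only need the assumptions of Schauder theory: coefficients in $C^{k-2,\alpha}$ and a boundary in $C^{k,\alpha}$. For $k\le2$ we also need one Sobolev derivative of the diffusion coefficient, and we show that H\"older continuity cannot replace it. For $k=1$ the drift may be in $L^p$, $p>d$. A Bismut--Elworthy--Li formula of every order follows. This extends a theorem of Crisan and Kohatsu-Higa, who treated $k=1$ in a half-space with $C^2$ coefficients and a structural condition on the noise.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and consider a uniformly elliptic diffusion
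\[
X_t=x+\int_0^tb(X_s)ds+\int_0^t\sigma^r(X_s)dW^r_s,\qquad t\le\tau,\quad x\in\bar D,
\]
killed at the first time $\tau$ at which it lies on the boundary of a domain $D\subset\R^d$. With $a=\sigma\sigma^\top$, its generator and its semigroup are
\[
L=\tfrac12a^{ij}\partial_{ij}+b^i\partial_i,\qquad P_tf(x)=\E[f(X_t)1_{(\tau>t)}].
\]
Crisan and Kohatsu-Higa \cite{CK2}, following their one-dimensional work \cite{CK1}, proved that
\begin{equation}\label{eq:CK}
\DD P_Tf(x)=\E[\DD f(Y_T)\Psi_T]
\end{equation}
for $f\in C^1_b$ vanishing on $\partial D$. Here $Y$ is the normally reflected diffusion, and the matrix process $\Psi$ takes the place of the Jacobian of the flow. They assume that $D$ is a half-space with normal $\mathbf e^1$, that $b,\sigma\in C^2_b$, and that $\sigma^{1j}=\sigma^{j1}=0$ on $\partial D$ for $j\ne1$. Our aim is to obtain such a formula for the row vector
\[
J^kf:=(\partial^\beta f)_{1\le|\beta|\le k},
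\]
for every $k$ and with as little regularity as possible.

An example shows what to expect. Let $D=(0,\infty)\times\R$ and $L=\frac12\Delta+\varrho\,\partial_{12}$ with $|\varrho|<1$, and put $u=P_Tf$. The functions $\partial_{22}u$ and $Lu$ vanish on $\partial D$. Therefore $(\partial_1+2\varrho\,\partial_2)\partial_1u=0$ there, and the same holds with $\partial_{12}u$ in place of $\partial_1u$. If $Y$ is reflected in the direction $(1,2\varrho)$, this leads to
\[
(\partial_{12}u,\partial_{22}u,Lu)(x)=\E\big[(\partial_{12}f,\partial_{22}f,Lf)(Y_T)\,\mathrm{diag}(1,1_{(\tau>T)},1_{(\tau>T)})\big].
\]
Thus, in a suitable basis, the derivatives split into a reflected group and a killed group. For variable coefficients a computation of this kind uses $k$ derivatives of $b$ and $\sigma$, as does differentiation of the flow when there is no boundary. Yet $P_Tf$ is of class $C^k$ as soon as the coefficients are in $C^{k-2,\alpha}$. We close this gap.

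Below, $\LL^p$ and $\WW^{m,p}$ are uniformly local Lebesgue and Sobolev spaces (see Section \ref{sec:not}), and $\nn$ is the inward unit normal.

\begin{hyp}\label{h1}
We have $D=\{\varphi>0\}$, where $\varphi\in C^2_b(\R^d)$ and $|\DD\varphi|\ge1$ on $\{\varphi=0\}$. The matrix $a$ is uniformly elliptic. For some $p\in(d,\infty)$, the $d\times d$ matrix $\sigma$ is in $\WW^{1,p}$ and $b\in\LL^p$. The vector fields $\gamma,\eta\in\WW^{1,p}$ satisfy
\begin{equation}\label{eq:ge}
\gamma\cdot\nn=\eta\cdot\nn=1,\qquad \gamma+\eta=\frac{2a\nn}{\nn\cdot a\nn}\qquad\text{on }\partial D.
\end{equation}
\end{hyp}

\begin{hyp}\label{h2}
Either $k=1$, or $k\ge2$ and for some $\alpha\in(0,1)$
\[
a,b,\gamma\in C_b^{k-2,\alpha},\qquad\eta\in C_b^{k-1,\alpha},\qquad\varphi\in C_b^{k,\alpha}.
\]
\end{hyp}

Half-spaces and bounded domains of the stated smoothness are included. The conditions on $\gamma$ and $\eta$ do not restrict $X$ or $D$, since we can always take $\eta=\nn$ and define $\gamma$ by \eqref{eq:ge}.

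Let $Y$ be a weak solution in $\bar D$ of
\begin{equation}\label{eq:Y}
Y_t=x+\int_0^tb(Y_s)ds+\int_0^t\sigma^r(Y_s)dW^r_s+\int_0^t\gamma(Y_s)d\ell_s,
\end{equation}
where $\ell$ is continuous, nondecreasing, and grows only when $Y\in\partial D$. We also write $\tau$ for the first time at which $Y\in\partial D$, and we put $\rho_t=\sup\{s\le t:Y_s\in\partial D\}$. Given square matrix functions $B,S_r,R$ and a constant diagonal matrix $\Pi$ with entries in $\{0,1\}$, let $\Pi^\perp=I-\Pi$ and define $\Phi$ by
\begin{equation}\label{eq:Phi}
\begin{gathered}
\Phi_t=Z_t-1_{(\tau\le t)}\Pi^\perp Z_{\rho_t},\qquad Z_t=I+\int_0^td\Lambda_s\,\Phi_{s-},\\
d\Lambda_s=B(Y_s)ds+S_r(Y_s)dW^r_s+R(Y_s)d\ell_s .
\end{gathered}
\end{equation}

\begin{theorem}\label{th:main}
Let $k\ge1$ and assume Hypotheses \ref{h1} and \ref{h2}. There exist $\Pi$, coefficients $B,S_r\in\LL^p$ and $R\in\WW^{1,p}$, and bounded continuous matrix functions $\sE,\sF$ with $\sE\sF=I$, such that for every $x\in\bar D$ the process
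\[
\Psi_t:=\sE(Y_t)\,\Phi_t\,\sF(x)
\]
has the following properties.

\emph{(i)} For each $q<\infty$, $\E\sup_{s\le t}|\Psi_s|^q\le Ce^{Ct}$ with $C$ independent of $x$ and $t$.

\emph{(ii)} If $f\in C^k_b(\bar D)$ satisfies
\begin{equation}\label{eq:comp}
L^nf=0\ \text{ on }\partial D\qquad\text{for }0\le2n<k,
\end{equation}
then for every $T>0$ we have $P_Tf\in C_b^k(\bar D)$ and
\begin{equation}\label{eq:main}
J^kP_Tf(x)=\E[J^kf(Y_T)\Psi_T].
\end{equation}
Moreover, $J^kP_{T-t}f(Y_t)\Psi_t$, $t\in[0,T]$, is a martingale.
\end{theorem}

We add some comments on the statement.
\begin{itemize}
\item The rows of $\Phi$ selected by $\Pi$ are continuous. The others restart from zero at each visit of $Y$ to the boundary, as in \cite{CK2}. The same process $Y$ serves for all orders.
\item In general $\sE$ and $\sF$ are rectangular, and the coefficients in \eqref{eq:Phi} are built from solutions of finitely many boundary value problems. They do not depend on $f$, $x$ or $T$. In a half-space with $C^k_b$ coefficients everything is explicit (Theorem \ref{th:half}), and for $k=1$ we recover \eqref{eq:CK}.
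\item No structure is imposed on $\sigma$ at the boundary. The reflection is then oblique, as anticipated in \cite{CK2}. Under the assumptions of \cite{CK2}, the theorem applies for $k=1,2,3$.
\item For $k\ge3$ and $\sigma=a^{1/2}$, the regularity in Hypothesis \ref{h1} follows from Hypothesis \ref{h2}, so only the Schauder assumptions remain. Proposition \ref{pr:sharp} shows that \eqref{eq:comp} is necessary and that $\alpha=0$ is not allowed. It also shows that for $k\le2$ the theorem is false if $\sigma$ is merely H\"older continuous. We do not claim that the regularity of the boundary is optimal, and we do not treat Dini moduli.
\end{itemize}

Multiplicative functionals that are projected at the boundary go back to Airault \cite{Ai} and Ikeda and Watanabe \cite{IW}, who used them for the heat equation on differential forms with smooth data; see also \cite{Hs,dL}. Proposition \ref{pr:FK} is a version of their formula for singular coefficients. Pointwise bounds of Dirichlet gradients by Neumann evolution operators in a half-space appear in \cite{AL}. At second order, Cheng, Thalmaier and Wang obtained Bismut formulas for Neumann semigroups \cite{CTW1} and Hessian bounds for Dirichlet and Neumann eigenfunctions \cite{CTW2}. Other approaches to killed diffusions include Krylov's quasiderivatives \cite{Kr}, the local Bismut formula and the gradient bounds for singular drifts of Wang and Zhao \cite{WZ}, and the path space formulas of Ishitani \cite{Is}. For differentiability of flows with irregular coefficients and no boundary, see \cite{FGP,Zh}. We have not found \eqref{eq:main} in the literature for $k\ge2$, or for $k=1$ with a singular drift.

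\medskip
\emph{Comparison of the methods.} The proof in \cite{CK2} iterates a push-forward formula along an Euler scheme. We iterate in the order of differentiation instead. We write a solution and its first derivatives in a frame made of other solutions. The coordinates in this frame solve a new boundary value problem, whose coefficients lie in \emph{the same} spaces as those of the original one (Lemma \ref{lem:push}). The step can therefore be repeated indefinitely under Hypothesis \ref{h1} alone. Hypothesis \ref{h2} is needed only to convert the resulting coordinates into ordinary derivatives. The idea of differentiating relative to a frame of solutions is that of Bers \cite{Be}. It is closely related to Zvonkin's transformation \cite{Zv} and to boundary harmonic coordinates \cite{AKKLT}.

\section{Notation}\label{sec:not}

Repeated coordinate and noise indices are summed, and $\sigma^r=(\sigma^{ir})_i$ is the $r$-th column of $\sigma$. Unknown functions are row vectors, so matrices act on them from the right. We write
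\[
L_a=\tfrac12a^{ij}\partial_{ij},\qquad\partial_z=z^i\partial_i,\qquad\jet U=(U,\partial_1U,\dots,\partial_dU).
\]
Differential operators act on matrices row by row. The gradient of a scalar function is the row $\DD f$, and $\DD b$ is the Jacobian of $b$.

The space $\WW^{m,q}$ has the norm $\|u\|_{m,q}=\sup_z\|u\|_{W^{m,q}(D\cap\{|x-z|<1\})}$, and $\LL^q=\WW^{0,q}$. Since $D$ is uniformly of class $C^2$, the usual extension, embedding, interpolation and trace theorems carry over by a partition of unity. We regard the coefficients as defined on all of $\R^d$. We shall use three facts.
\begin{enumerate}
\item $\WW^{1,p}$ is an algebra of bounded H\"older functions, and $\WW^{2,p}\subset C_b^{1,1-d/p}$.
\item For $1<q\le p$, the H\"older and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{eq:mult}
\|gv\|_{0,q}\le C\|g\|_{0,p}\|v\|_{1,q}^{d/p}\|v\|_{0,q}^{1-d/p}.
\end{equation}
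\item For each $h\in\WW^{1,p}$ there is $v\in\WW^{2,p}$ with $v=0$ and $\partial_\nn v=h$ on $\partial D$ \cite[Section 1.5]{Gr}.
\end{enumerate}

The condition $\int_0^t|b(Y_s)|^2ds<\infty$ a.s.\ is part of the definition of a solution of \eqref{eq:Y}. The same applies to $X$ on $[0,\tau]$.

\section{Set-up and preliminaries}

We first describe a class of boundary value problems that is stable under differentiation.

\begin{definition}
A \emph{system} of size $N$ is an operator on $\R^N$-valued functions of the form
\begin{gather*}
\cL U=L_aU+\partial_iU\,A^i+UB,\\
\Dom\cL=\{U\in\WW^{2,p}:\ U\Pi^\perp=0,\ (\partial_\gamma U+UR)\Pi=0\text{ on }\partial D\},
\end{gather*}
where $A^i,B\in\LL^p$, $R\in\WW^{1,p}$, and $\Pi$ is a constant diagonal matrix with entries in $\{0,1\}$. Its \emph{companion} $\cL^\circ$ is the same differential expression on
\[
\Dom\cL^\circ=\{U\in\WW^{2,p}:\ U\Pi=0,\ \partial_\eta U\,\Pi^\perp=0\text{ on }\partial D\}.
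\]
A function $g$ is \emph{admissible} for $\cL$ if $g\in\WW^{1,p}$ and $g\Pi^\perp=0$ on $\partial D$.
\end{definition}

Define $S_r\in\LL^p$ by $\sigma^{ir}S_r=A^i-b^iI$. Then $\cL U=LU+\partial_{\sigma^r}U\,S_r+UB$, and \eqref{eq:Phi} associates a process $\Phi$ with $\cL$. We denote by $\cL_0$ the operator $L$ with the Dirichlet condition. It is a system with $N=1$, $\Pi=R=0$ and $\Phi_t=1_{(\tau>t)}$.

\begin{lemma}\label{lem:res}
Let $\cL$ be a system and $1<q\le p$. If $\operatorname{Re}\lambda$ is large enough, then for all $g\in\LL^q$ and $h\in\WW^{1,q}$ the problem
\[
(\lambda-\cL)U=g\text{ in }D,\qquad U\Pi^\perp=0,\quad(\partial_\gamma U+UR-h)\Pi=0\text{ on }\partial D
\]
has a unique solution in $\WW^{2,q}$, and
\begin{equation}\label{eq:res}
|\lambda|\|U\|_{0,q}+|\lambda|^{\frac12}\|U\|_{1,q}+\|U\|_{2,q}\le C\big(\|g\|_{0,q}+|\lambda|^{\frac12}\|h\|_{0,q}+\|h\|_{1,q}\big).
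\end{equation}
The same holds for $\cL^\circ$, and on $\R^d$ without boundary conditions.
\end{lemma}

This is a perturbation of a classical estimate; see Section \ref{sec:res}. It implies that $\cL$ and $\cL^\circ$ are sectorial in $\LL^p$, with graph norm equivalent to $\|\cdot\|_{2,p}$. The theory in \cite[Section 2.1]{Lu} does not require dense domains, and it gives the analytic semigroup
\begin{equation}\label{eq:dunford}
e^{t\cL}=\frac1{2\pi\mathrm i}\int_\Gamma e^{\lambda t}(\lambda-\cL)^{-1}d\lambda,\quad t>0,\qquad e^{0\cL}=I .
\end{equation}
For $t>0$ its range lies in the domain of every power of $\cL$. Its Laplace transform is the resolvent, and $\|e^{t\cL}g\|_\infty\le Ct^{-1/2}e^{Ct}\|g\|_{0,p}$.

Under Hypothesis \ref{h2}, and for an integer $2\le s\le k$, we say that $\cL$ is \emph{of class $s$} if $A^i,B\in C_b^{s-2,\alpha}$, $R\in C_b^{s-1,\alpha}$, and either $\Pi=0$ or $s<k$.

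\begin{lemma}\label{lem:sch}
If $\cL$ is of class $s$ and $t>0$, then $e^{t\cL}$ and $e^{t\cL^\circ}$ are bounded from $\LL^p$ to $C_b^{s,\alpha}$.
\end{lemma}

\begin{proof}
We use scalar Schauder regularity \cite{ADN,GT}. Let $2\le n\le k$ and $0<\alpha'\le\alpha$, and let $u\in\WW^{2,p}$ satisfy $L_au\in C_b^{n-2,\alpha'}$. Suppose that on $\partial D$ either $u=0$, or $\partial_\zeta u=h$ with $\zeta,h\in C_b^{n-1,\alpha'}$ and $\zeta\cdot\nn=1$. Then $u\in C_b^{n,\alpha'}$, with the corresponding estimate.

The field $\eta$ is in $C_b^{s-1,\alpha}$, and so is $\gamma$ if $\Pi\ne0$. All the functions $\cL^me^{t\cL}g$, $m\ge0$, belong to $\Dom\cL\subset C_b^{1,1-d/p}$. Move the terms containing $A^i,B,R$ to the right-hand sides and apply the scalar result to all their components. We obtain successively $C_b^{2,\alpha\wedge(1-d/p)}$, $C_b^{2,\alpha},\dots,C_b^{s,\alpha}$. The companion is treated in the same way.
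\end{proof}

The next lemma is the main step. It is proved in Sections \ref{sec:dc}--\ref{sec:glue}.

\begin{lemma}[The push-forward formula]\label{lem:push}
Assume Hypothesis \ref{h1}, and let $\cL$ be a system. There exist a system $\cL'$, with projection $\Pi'$, and matrices $E,F\in\WW^{1,p}$ with $EF=I$, such that the operator $\cQ U:=(\jet U)E$ has the following properties.
\begin{enumerate}
\item[(a)] If $U\in\Dom\cL$, then $\cQ U$ is admissible for $\cL'$.
\item[(b)] If in addition $\cL U$ is admissible for $\cL$, then $\cQ U\in\Dom\cL'$ and $\cL'\cQ U=\cQ\cL U$.
\item[(c)] If $\cL$ is of class $s$, then $E,F\in C_b^{s-1,\alpha}$. If moreover $s\ge3$, then $\cL'$ is of class $s-1$.
\end{enumerate}
For $\cL=\cL_0$ the same statement holds with $\DD U$ in place of $\jet U$.
\end{lemma}

If $g$ is admissible, then (b) applies to $U=(\lambda-\cL)^{-1}g$, because $\cL U=\lambda U-g$. Using \eqref{eq:dunford} on a common contour, we get
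\begin{equation}\label{eq:int}
\cQ(\lambda-\cL)^{-1}g=(\lambda-\cL')^{-1}\cQ g,\qquad\cQ e^{t\cL}g=e^{t\cL'}\cQ g .
\end{equation}

\section{The reflected process and the matrix equation}

Only Hypothesis \ref{h1} is assumed in this section. We start with estimates of Krylov and Khasminskii type; compare \cite{Wa}.

\begin{lemma}\label{lem:Y}
Equation \eqref{eq:Y} has a weak solution, and the law of $Y$ is unique. It\^o's formula holds for $u(Y)$ whenever $u\in\WW^{2,p}$. For $0\le g\in\LL^{p/2}$ and $c\ge0$ we have, uniformly in $x$,
\begin{equation}\label{eq:kry}
\E\int_0^1g(Y_s)ds\le C\|g\|_{0,p/2},\qquad\E\exp\Big(c\ell_t+\int_0^tg(Y_s)ds\Big)\le C_{g,c}\,e^{C_{g,c}t}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: It\^o's formula.} Let $Y$ be any solution, and let $\vartheta$ be the time at which $t+\ell_t+\int_0^t|b(Y_s)|^2ds$ reaches a given level. By Girsanov's theorem, $Y$ has no drift on $[0,\vartheta]$ under an equivalent measure $\tilde{\mathbb P}$.

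Fix a large $\lambda$ and $g\in C_c^\infty(\R^d)$. Solve $(\lambda-L_a)w=g$ in $D$ with $\partial_\gamma w=0$ on $\partial D$, and extend $w$ to $\WW^{2,p}(\R^d)$. The function $(\lambda-L_a)w-g$ vanishes in $D$. Hence there are smooth functions $g_n$, equal to $g$ on $\bar D$, which converge to $(\lambda-L_a)w$ in $\LL^p(\R^d)$. The solutions of $(\lambda-L_a)w_n=g_n$ on $\R^d$ are of class $C^2$ by interior Schauder theory, and they converge to $w$ in $C^1_b$. The classical It\^o formula for $w_n$ gives, in the limit,
\[
\Big|\tilde\E\int_0^\vartheta e^{-\lambda t}g(Y_t)dt\Big|\le2\|w\|_\infty\le C\|g\|_{0,p}.
\]
This bound extends to Borel $g$. It\^o's formula for $u\in\WW^{2,p}$ now follows by localization and smooth approximation in $W^{2,p}\subset C^1$.

\emph{Step 2: The estimates.} Let $g\ge0$ be bounded and put $\kappa_t=c\ell_t+\int_0^tg(Y_s)ds$. Solve $(\lambda-L)w=g$ with $\partial_\gamma w=-c$. Apply \eqref{eq:res} with $q=p/2$ to the part of $w$ due to $g$, and with $q=p$ to the part due to $c$. By interpolation,
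\[
\|w\|_\infty\le C\lambda^{-(1-d/p)/2}(\|g\|_{0,p/2}+c).
\]
By It\^o's formula, every bounded stopping time $\vartheta$ satisfies
\begin{equation}\label{eq:pot}
\E\Big[\int_\vartheta^\infty e^{-\lambda(t-\vartheta)}d\kappa_t\,\Big|\,\mathcal F_\vartheta\Big]=w(Y_\vartheta).
\end{equation}
This gives the first bound in \eqref{eq:kry}. For large $\lambda$ it also gives $\E[\kappa_{\vartheta+1/\lambda}-\kappa_\vartheta|\mathcal F_\vartheta]\le\frac12$. Expanding the exponential (Khasminskii's lemma), we find $\E[\exp(\kappa_{s+1/\lambda}-\kappa_s)|\mathcal F_s]\le2$, and the second bound follows. Monotone convergence removes the boundedness of $g$. With $c=0$, \eqref{eq:pot} determines the finite-dimensional laws of $Y$.

\emph{Step 3: Existence.} When $b=0$, a weak solution exists for any bounded continuous nondegenerate $\sigma$ and any bounded continuous, uniformly transversal $\gamma$ \cite[Sections 2--3]{SV}. Since $|\sigma^{-1}b|^2\in\LL^{p/2}$, \eqref{eq:kry} gives Novikov's condition. Girsanov's theorem on the canonical space then adds the drift.
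\end{proof}

The same argument with the Dirichlet resolvent shows that $X$ has the law of $Y$ stopped at $\tau$.

\begin{lemma}\label{lem:mom}
For every system, \eqref{eq:Phi} has a unique solution, and $\Phi$ is c\`adl\`ag. Put
\[
\kappa_t=\int_0^t\Big(1+|B|+\sum_r|S_r|^2\Big)(Y_s)ds+\|R\|_\infty\ell_t .
\]
For $q\ge2$ we have $\E\sup_{s\le t}|\Phi_s|^q\le C\,\E e^{C\kappa_t}$, where $C=C(q,d,N)$. By \eqref{eq:kry}, this grows at most exponentially in $t$.
\end{lemma}

\begin{proof}
The map $Z\mapsto\Phi$ is linear and adapted, and $|\Phi_t|\le2Z^*_t$, where $Z_t^*=\sup_{s\le t}|Z_s|$. It produces c\`adl\`ag paths because $\rho$ is nondecreasing and right-continuous.

Let $T_n$ be the time at which $\kappa$ reaches $n\delta$. Suppose that $Z$ is known up to $T_n$. By the Burkholder--Davis--Gundy inequality, if $\delta=\delta(q,d,N)$ is small, the Picard map on $[T_n,T_{n+1}]$ has Lipschitz constant $\frac12$ for the $L^{2q}$ norm of the supremum. This gives existence, uniqueness (after localization), and $\|Z^*_{T_n}\|_{L^{2q}}\le2^n|I|$. Therefore
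\[
\E(Z_t^*)^q\le\sum_{n\ge0}(2^{n+1}|I|)^q\,\mathbb P(\kappa_t\ge n\delta)^{1/2},
\]
and the exponential Markov inequality finishes the proof.
\end{proof}

\begin{proposition}\label{pr:FK}
Let $\cL$ be a system, $g\in C_b(\bar D)$ and $T>0$. Then $(e^{(T-t)\cL}g)(Y_t)\Phi_t$, $t\in[0,T]$, is a martingale with initial value $e^{T\cL}g(x)$. In particular $e^{T\cL_0}g=P_Tg$.
\end{proposition}

\begin{proof}
Let $U\in\Dom\cL$ and $K_t=1_{(\tau\le t)}\Pi^\perp Z_{\rho_t}$. We claim that
\begin{equation}\label{eq:bal}
U(Y_t)K_t=\int_0^td\big(U(Y_s)\big)K_{s-}.
\end{equation}
This is a form of the balayage formula \cite[Section VI.4]{RY}. To prove it, replace $Z_s$ by $Z_{\epsilon\lfloor s/\epsilon\rfloor}$ in the definition of $K$. The resulting adapted step process jumps only when $Y\in\partial D$, and at such times $U(Y)\Pi^\perp=0$. It therefore satisfies \eqref{eq:bal}, and we let $\epsilon\to0$.

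Subtract \eqref{eq:bal} from the product rule for $U(Y)Z$. This gives
\[
d\big(U(Y_t)\Phi_t\big)=\big[\cL U\,dt+(\partial_{\sigma^r}U+US_r)\,dW^r_t+(\partial_\gamma U+UR)\,d\ell_t\big]\Phi_t ,
\]
with all functions evaluated at $Y_t$. We have replaced $\Phi_{t-}$ by $\Phi_t$, which changes it at countably many times only. When $Y_t\in\partial D$ we have $\Phi_t=\Pi\Phi_t$, so the last term vanishes. The stochastic integral is a martingale by Lemmas \ref{lem:Y} and \ref{lem:mom}.

Take $U=(\lambda-\cL)^{-1}g$ with $\lambda$ large, and let $\mathcal A\in\mathcal F_s$. It follows that the functions
\[
t\mapsto\E[1_{\mathcal A}\,g(Y_{s+t})\Phi_{s+t}],\qquad t\mapsto\E[1_{\mathcal A}\,(e^{t\cL}g)(Y_s)\Phi_s]
\]
both have Laplace transform $\E[1_{\mathcal A}U(Y_s)\Phi_s]$. They are right-continuous on $(0,\infty)$, so they coincide. This is the martingale property. Finally, $U(x)\Phi_0=U(x)$ for every $U\in\Dom\cL$, also when $x\in\partial D$.
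\end{proof}

\section{Proof of the main result}

Apply Lemma \ref{lem:push} to $\cL_0$, in the version with $\DD U$, and then successively to $\cL_{m+1}:=\cL_m'$. Denote the objects attached to $\cL_m$ by $\cQ_m,E_m,F_m$, and put
\[
\cQ^{[0]}f=f,\qquad\cQ^{[m]}=\cQ_{m-1}\cdots\cQ_0 .
\]
We call $f\in\LL^p$ \emph{$k$-admissible} if $\cQ^{[m]}f$ is admissible for $\cL_m$ for every $m<k$. For such $f$, \eqref{eq:int} gives, for $m\le k$ and large $\lambda$,
\begin{equation}\label{eq:intk}
\cQ^{[m]}(\lambda-\cL_0)^{-1}f=(\lambda-\cL_m)^{-1}\cQ^{[m]}f,\qquad\cQ^{[m]}e^{t\cL_0}f=e^{t\cL_m}\cQ^{[m]}f .
\end{equation}
Together with Proposition \ref{pr:FK}, this proves a representation of every order with no further regularity.

\begin{theorem}\label{th:intr}
Assume only Hypothesis \ref{h1}. Let $k\ge1$, and let $\Phi$ be the process associated with $\cL_k$. If $f$ is $k$-admissible and $\cQ^{[k]}f\in C_b(\bar D)$, then $\cQ^{[k]}P_{T-t}f(Y_t)\Phi_t$, $t\in[0,T]$, is a martingale, and
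\[
\cQ^{[k]}P_Tf(x)=\E[\cQ^{[k]}f(Y_T)\Phi_T].
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Step 1: The matrices $\sE$ and $\sF$.} For $k\ge2$ the system $\cL_0$ is of class $k$. By Lemma \ref{lem:push}(c), $\cL_m$ is of class $k-m$ for $m\le k-2$. Hence
\[
E_m,F_m\in C_b^{k-m-1}\qquad\text{for }0\le m\le k-1,
\]
where the case $m=k-1$ follows from $\WW^{1,p}\subset C_b$.

Let $f\in C_b^k(\bar D)$. By Leibniz' rule, $\cQ^{[m]}f\in C_b^{k-m}$ and $\cQ^{[k]}f=(J^kf)\sE$, with $\sE$ bounded, continuous and independent of $f$. Conversely,
\[
\DD f=(\cQ^{[1]}f)F_0,\qquad\jet\cQ^{[m]}f=(\cQ^{[m+1]}f)F_m\quad(1\le m<k).
\]
By downward induction on $m\ge1$, the derivatives of $\cQ^{[m]}f$ of order at most $k-m$ are linear in $\cQ^{[k]}f$, with bounded continuous coefficients. Thus $J^kf=(\cQ^{[k]}f)\sF$. Since $J^kf(x)$ can be any vector, $\sE\sF=I$. Assertion (i) follows from Lemma \ref{lem:mom}.

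\emph{Step 2: Admissibility.} We prove the following by induction on $j\le k$: if $f\in C^j_b(\bar D)$ and $L^nf=0$ on $\partial D$ for $2n<j$, then $f$ is $j$-admissible. This is clear for $j=0,1$.

Let $j\ge2$. Then $f\in\Dom\cL_0$, and $g=(\lambda-L)f$ satisfies the assumption with $j-2$ in place of $j$. So $g$ is $(j-2)$-admissible, and \eqref{eq:intk} gives
\[
\cQ^{[m]}f=(\lambda-\cL_m)^{-1}\cQ^{[m]}g\in\Dom\cL_m\qquad\text{for }m\le j-2 .
\]
These functions are admissible. By Lemma \ref{lem:push}(a), so is $\cQ^{[j-1]}f$.

\emph{Step 3: Conclusion.} Let $f$ be as in (ii). We have $P_tf\in C_b^k(\bar D)$, by Lemma \ref{lem:sch} if $k\ge2$ and by $\WW^{2,p}\subset C_b^1$ if $k=1$. By Step 1,
\[
J^kP_{T-t}f(Y_t)\Psi_t=\cQ^{[k]}P_{T-t}f(Y_t)\,\Phi_t\,\sF(x).
\]
By Step 2 and Theorem \ref{th:intr}, this is a martingale with initial value $\cQ^{[k]}P_Tf(x)\sF(x)=J^kP_Tf(x)$.
\end{proof}

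\subsection{The explicit formula in a half-space}

\begin{theorem}\label{th:half}
Let $D=\{x^1>0\}$, let $b,\sigma\in C_b^k$ with $a$ uniformly elliptic, and take $\eta=\mathbf e^1$ and $\gamma=2a\mathbf e^1/a^{11}-\mathbf e^1$. Then the conclusion of Theorem \ref{th:main} holds with the square matrix $\sE$ defined by
\begin{equation}\label{eq:V}
(J^ku)\sE=\big(\partial^\beta L^nu:\ \beta_1\le1,\ 1\le|\beta|+2n\le k\big),
\end{equation}
with $\sF=\sE^{-1}$, and with $\Pi$ selecting the entries with $\beta_1=1$. The coefficients $B,S_r,R$ are rational expressions in $b,\sigma$ and their derivatives. For $k=1$ we have $\Psi=\Phi$, $\Pi=\mathbf e^1(\mathbf e^1)^\top$ and
\begin{equation}\label{eq:k1}
d\Lambda_s=\DD b(Y_s)ds+\DD\sigma^r(Y_s)dW^r_s+\frac{2b^1}{a^{11}}(Y_s)\,I\,d\ell_s .
\end{equation}
\end{theorem}

Under the assumptions of \cite{CK2} we have $\gamma=\mathbf e^1$ on $\partial D$, and \eqref{eq:Phi} with \eqref{eq:k1} is the equation for $\Psi$ given there.

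\begin{proof}
Order the partial derivatives first by total order, and then by their order in $x^1$. Then $\partial^\beta L^nu$ equals $(a^{11}/2)^n\partial^\beta\partial_1^{2n}u$ plus earlier derivatives. So $\sE$ is triangular and $\sE,\sE^{-1}\in C_b^2$.

Let $f$ be as in Theorem \ref{th:main}(ii). Put $u=(\lambda-\cL_0)^{-1}f$ and $V=(J^ku)\sE$. Since $f$ and the coefficients are in $C^k_b$, $L^p$ regularity \cite[Chapter 9]{GT} gives $u\in\WW^{k+2,p}$, so $V\in\WW^{2,p}$.

The entries of $(J^kLu)\sE-LV$ are $[\partial^\beta,L]L^nu$. They are linear in $J^{k+1}u$, hence in $\jet V$, with bounded coefficients. This defines $A^i$ and $B$ such that $(J^kLu)\sE=\cL V$.

From $Lu=\lambda u-f$ and \eqref{eq:comp} we get $L^nu=0$ on $\partial D$ for $2n\le k+1$. Hence $V\Pi^\perp=0$ there. If $2n<k$ and $w=L^nu$, the conditions $w=Lw=0$ on $\partial D$ give
\[
\Big(\partial_\gamma+\frac{2b^1}{a^{11}}\Big)\partial_1w=0\qquad\text{on }\partial D.
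\]
Differentiate this identity tangentially up to $k-1-2n$ times. Since $\gamma^1=1$, the commutators contain only tangential derivatives of $\partial_1w$, and these are entries of $V$. We obtain $(\partial_\gamma V+VR)\Pi=0$ with $R\in C_b^1$.

Thus $V=(\lambda-\cL)^{-1}((J^kf)\sE)$. By \eqref{eq:dunford}, $(J^kP_tf)\sE=e^{t\cL}((J^kf)\sE)$, and Proposition \ref{pr:FK} applies. For $k=1$ we have $V=\DD u$ and $\DD(Lu)=LV+\partial_{\sigma^r}V\,\DD\sigma^r+V\,\DD b$, which gives \eqref{eq:k1}.
\end{proof}

\subsection{The BEL formula of order $k$}

For Bismut--Elworthy--Li formulas without boundary, see \cite{EL}. In our setting they follow by coupling the systems $\cL_m$.

\begin{theorem}\label{th:BEL}
Assume Hypotheses \ref{h1} and \ref{h2}. For $x\in\bar D$ and $0<T\le1$ there is a random row vector $\Theta_T$ such that
\[
J^kP_Tf(x)=\E[f(Y_T)\Theta_T]
\]
for all bounded Borel $f$ vanishing on $\partial D$. For each $q<\infty$, $\|\Theta_T\|_{L^q}\le C_qT^{-k/2}$ uniformly in $x$ and $T$.
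\end{theorem}

\begin{proof}
Let $\theta=T^{-1/2}$. On $\prod_{m=0}^k\Dom\cL_m$ consider the system
\[
\hat\cL(U_0,\dots,U_k)=(\cL_mU_m+\theta\cQ_{m-1}U_{m-1})_{0\le m\le k},
\]
with no coupling term for $m=0$. Let $f\in C_c^\infty(D)$. It is $k$-admissible, so by \eqref{eq:int} the $m$-th block of $(\lambda-\hat\cL)^{-1}(f,0,\dots,0)$ is $\theta^m(\lambda-\cL_m)^{-m-1}\cQ^{[m]}f$. Inverting the Laplace transform, we find that the last block of $e^{T\hat\cL}(f,0,\dots,0)$ is $\frac{(\theta T)^k}{k!}\cQ^{[k]}P_Tf$.

Let $\hat\Phi^{0k}$ be the last block of the first row of the process associated with $\hat\cL$. Proposition \ref{pr:FK} gives the formula with
\[
\Theta_T=k!\,T^{-k/2}\,\hat\Phi^{0k}_T\,\sF(x).
\]
The operators $\cQ_m$ have bounded coefficients and $(\theta+\theta^2)T\le2$. So Lemma \ref{lem:mom} bounds the moments of $\hat\Phi_T$ uniformly in $T\le1$.

For fixed $T$ and $|f|\le1$, the functions $P_Tf$ are bounded in $C_b^{k,\alpha'}$ for some $\alpha'>0$. By the Arzel\`a--Ascoli theorem, this bound and the formula are preserved under pointwise limits of $f$. They therefore extend to Borel $f$.
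\end{proof}

\subsection{Sharpness of the hypotheses}

\begin{proposition}\label{pr:sharp}
\emph{(a)} Assume Hypotheses \ref{h1} and \ref{h2}, and let $f\in C_b^k(\bar D)$. If \eqref{eq:main} holds for all $x$ and $T\le1$, with some weights for which $\E|\Psi_T|$ is bounded, then $f$ satisfies \eqref{eq:comp}.

\emph{(b)} Let $k\ge2$, let $D$ be a half-space and let $\sigma=I$. There is $b\in C_c^{k-2}(D)$ for which no weights with $\sup_{x,\,T\le1}\E|\Psi_T|^2<\infty$ satisfy \eqref{eq:main} for all $f\in C_c^\infty(D)$.

\emph{(c)} Let $k\in\{1,2\}$, $\alpha\in(0,1)$, $D=\{x^1>0\}$ and $b=0$. There are a diagonal, uniformly elliptic $\sigma\in C_b^{0,\alpha}$ and a point $x\in D$ with the following property. No adapted c\`adl\`ag process $\Psi$ with $\Psi_0=I$ and $\E\sup_{t\le T}|\Psi_t|<\infty$ makes $J^kP_{T-t}f(Y_t)\Psi_t$ a martingale for all $T$ and all $f\in C_c^k(D)$.
\end{proposition}

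\begin{proof}
(a) The functions $P_Tf$ are bounded in $C_b^k$ and converge to $f$ pointwise in $D$ as $T\to0$. So they converge in $C^{k-1}$ on compact subsets of $\bar D$. Since $L^nP_Tf=0$ on $\partial D$, \eqref{eq:comp} follows.

(b) Let $y=x-x_0$ with $x_0\in D$. Near $x_0$ put
\begin{equation}\label{eq:ex}
u=y^1+\operatorname{Re}\big[(y^1+\mathrm iy^2)^k\big]\log\log\frac1{|y|},\qquad b=-\frac{\Delta u}{2|\DD u|^2}(\DD u)^\top .
\end{equation}
Then $u\in C^{k-1}\cap W^{k,p}$, but $J^ku$ is unbounded. The derivatives of order $n$ of $\Delta u$ are $O(|y|^{k-2-n}/|\log|y||)$, so $b\in C^{k-2}$. Also $Lu=0$ near $x_0$. After multiplying $u$ and $b$ by smooth cut-off functions, we have $Lu\in C_c^\infty(D)$.

If the weights existed, we would have $|J^kP_tf(x)|^2\le C\,\E|J^kf(Y_t)|^2$ for $t\le1$ and $f\in C_c^\infty(D)$. By \eqref{eq:kry}, $\|\int_0^1P_tf\,dt\|_{W^{k,\infty}}\le C\|f\|_{k,p}$. This extends to $f=u$ by approximation. Then
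\[
u=\int_0^1P_tu\,dt-\int_0^1(1-t)P_tLu\,dt\in W^{k,\infty},
\]
which is a contradiction.

(c) Let $c:\R\to[0,1]$ be an $\alpha$-H\"older Cantor function. We choose it nondecreasing, with $dc$ supported by a closed null subset of $[2,3]$, and with $2$ in the support. Let
\[
a=\mathrm{diag}\big((1+c(x^1))^{-1},1,\dots,1\big),\qquad x=2\mathbf e^1,\qquad h''=1+c .
\]
Suppose that $\Psi$ exists. Consider the functions $u(y)=\phi(y^1)(y^2)^n$, with $\phi(z)\in\{1,z,h(z)\}$ and $n\in\{0,1\}$. Multiply them by a smooth product cut-off, supported in $D$, which equals $1$ near $[2,3]\times\{0\}$. Since $a^{11}h''=1$ and $a$ is locally constant for $y^1\notin[2,3]$, we have $u,Lu\in C_c^{2,\alpha}(D)$.

By the parabolic Schauder estimates, we may apply $J^k$ to $P_tu=u+\int_0^tP_sLu\,ds$ under the integral sign. The assumed martingale property, for $u$ and for $Lu$, then shows that
\[
J^ku(Y_t)\Psi_t-\int_0^tJ^kLu(Y_s)\Psi_sds
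\]
is a martingale.

Stop all processes when $Y$ leaves a small ball around $x$. Let $\mathcal S$ be the class of sums of a local martingale and an absolutely continuous adapted process. It is stable under multiplication by It\^o processes, and it contains the entries of $J^ku(Y)\Psi$.

Let $\beta=\mathbf e^1+(k-1)\mathbf e^2$ and $\xi=\Psi^{\beta\beta}$. The function
\[
y\mapsto\big(\phi(y^1)-\phi(Y^1_t)\big)(y^2-Y^2_t)^{k-1}
\]
is a linear combination of the functions $u$, and the coefficients are It\^o processes. At $y=Y_t$ its $\beta$-th derivative is $\phi'(Y_t^1)$, and its other derivatives of order at most $k$ vanish. Hence $\xi\in\mathcal S$ and $\xi h'(Y^1)\in\mathcal S$.

The function $h'$ is convex. By the It\^o--Tanaka formula, $h'(Y^1_t)$ is a martingale plus $A_t=\frac12\int\mathsf l_t^z\,dc(z)$, where $\mathsf l$ is the local time of $Y^1$. The product rule gives $\int\xi_-dA\in\mathcal S$. This process is continuous and of finite variation, so it is absolutely continuous. But $dA$ is carried by a set of times of Lebesgue measure zero. Hence $\int\xi_-dA=0$.

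On the other hand, $\mathsf l^z_t>0$ for $t>0$ and $z$ near $2$, so $A_t>0$ for all $t>0$. As $\xi$ is right-continuous and $\xi_0=1$, this is a contradiction.
\end{proof}

\begin{remark}
For $k=1$, \eqref{eq:ex} gives a drift $b\in L^d$ and a solution of $Lu=0$ with unbounded gradient. This is the reason for requiring $p>d$.
\end{remark}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:res}}\label{sec:res}

We start from Agmon's estimate \cite[Theorems 3.1.2 and 3.1.3]{Lu}. It applies to uniformly $C^2$ domains, to $\R^d$, and to bounded, uniformly continuous, uniformly elliptic $a$. Let $\zeta\in C_b^2$ satisfy $\zeta\cdot\nn\ge\frac12$. For large $\operatorname{Re}\lambda$, the scalar problem $(\lambda-L_a)u=g$, with $u=0$ or $\partial_\zeta u=h$ on $\partial D$, is uniquely solvable in $W^{2,q}(D)$, and \eqref{eq:res} holds in the ordinary Sobolev norms. The constant $C$ comes from the frozen half-space problems, so it depends on $\zeta$ only through $\|\zeta\|_\infty$. The derivatives of $\zeta$ affect only how large $\lambda$ must be.

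Conjugation by $\omega_z(x)=\exp(-\sqrt{1+|x-z|^2})$ adds lower order terms which are bounded uniformly in $z$. They are absorbed for large $\lambda$. All these weights define the same weighted spaces, and $\sup_z\|\omega_zu\|_{W^{m,q}(D)}$ is equivalent to $\|u\|_{m,q}$. So the scalar result also holds in the uniformly local spaces.

Now write the problem of the lemma as
\begin{gather*}
(\lambda-L_a)U=g+\partial_iU\,A^i+UB,\\
U\Pi^\perp=0,\qquad\partial_\zeta U\,\Pi=(h+\partial_{\zeta-\gamma}U-UR)\Pi\quad\text{on }\partial D,
\end{gather*}
where $\zeta$ is a mollification of $\gamma$. Let $[U]_\lambda$ denote the left side of \eqref{eq:res}. By \eqref{eq:mult}, the terms containing $U$ contribute at most
\[
\big(C\|\zeta-\gamma\|_\infty+C_\zeta|\lambda|^{-(1-d/p)/2}\big)[U]_\lambda
\]
to the right side of \eqref{eq:res}. Choose first $\zeta$ and then $\lambda$ so that this factor is at most $\frac12$. The contraction principle gives the result. For $\cL^\circ$, replace $(\gamma,\Pi,R)$ by $(\eta,\Pi^\perp,0)$.\qed

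\subsection{A div--curl inequality}\label{sec:dc}

\begin{lemma}\label{lem:dc}
Let $1<q<\infty$, let $a$ be a constant positive definite matrix, and let $\gamma$ be a constant vector with $\gamma^1>0$. Let $w=(w_1,\dots,w_d)\in W^{1,q}(\{x^1>0\})$ be supported in the unit ball. Assume that on $\{x^1=0\}$ either $w_2=\dots=w_d=0$, in which case we put $h=0$, or $\gamma^iw_i=h$. Then
\[
\|w\|_{W^{1,q}}\le C\big(\|\curl w\|_{L^q}+\|a^{ij}\partial_iw_j\|_{L^q}+\|w\|_{L^q}+\|h\|_{W^{1,q}}\big),
\]
where $\curl w=(\partial_iw_j-\partial_jw_i)_{i,j}$ and $C$ is locally bounded in $(a,\gamma)$.
\end{lemma}

\begin{proof}
We treat $w$ as a one-form. After a linear change of variables we may assume $a=I$.

In the first case, extend $w_1$ evenly and $w_2,\dots,w_d$ oddly in $x^1$. The extension is in $W^{1,q}(\R^d)$, and the estimate follows from the boundedness of the Riesz transforms.

In the second case, extend $w_1$ oddly and the other components evenly. The curl of the extension has no singular part, because it does not contain $\partial_1w_1$. The Helmholtz decomposition on $\R^d$ gives $w=w'+\DD\psi$ with $\dive w'=0$ and
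\[
\|w'\|_{W^{1,q}}+\|\DD\psi\|_{L^q}\le C(\|\curl w\|_{L^q}+\|w\|_{L^q}).
\]
In the half-space, $\DD\psi\in W^{1,q}$ and $\Delta\psi=\dive w$. On its boundary, $\partial_\gamma\psi=h-\gamma^iw'_i$. Subtract from $\psi$ its mean over a large half-ball, and multiply by a cut-off equal to $1$ on the support of $w$. The scalar estimate quoted in Section \ref{sec:res} and Poincar\'e's inequality then bound $\DD^2\psi$ on that support.
\end{proof}

\subsection{Differentiation rules in a frame of solutions}

Let $\cL$ be a system of size $N$. A \emph{frame} is an $N(d+1)\times N$ matrix function $H$, each of whose rows is assigned to one of two kinds. Rows of the first kind belong to $\Dom(\cL^2)$, and rows of the second kind belong to $\Dom((\cL^\circ)^2)$. Let $\Sigma$ be the diagonal projection onto the indices of the first kind. Put
\[
G=\jet H,\qquad O_\delta=\{x\in\bar D:|\det G(x)|>\delta\}.
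\]

\begin{lemma}\label{lem:frame}
Let $U\in\Dom\cL$, and put $c=(\jet U)G^{-1}$ on $O_0$. Then $c\Sigma^\perp=0$ on $\partial D\cap O_0$.

Suppose also that $\cL U$ is admissible. Then $\chi c\in\WW^{2,p}$ for every $\chi\in C_b^\infty(\bar D)$ supported in some $O_\delta$ with $\delta>0$. Moreover $\partial_\gamma c\,\Sigma=0$ on $\partial D\cap O_0$, and in $O_0$
\begin{align}
\cL U&=(L_ac)H+a^{ij}\partial_ic\,\partial_jH+c\,\cL H,\label{eq:r0}\\
\partial_l\cL U&=(L_ac)\partial_lH+\partial_ic\,\big(a^{ij}\partial_{jl}H+\tfrac12\partial_la^{ij}\partial_jH\big)+\partial_lc\,(\cL-L_a)H+c\,\partial_l\cL H.\label{eq:r1}
\end{align}
\end{lemma}

The point of \eqref{eq:r1} is that $A^i$ and $B$ are not differentiated, except within $\cL H\in\WW^{2,p}$.

\begin{proof}
\emph{Step 1: Jets at the boundary.} Fix $y\in\partial D$. We regard a value of $\jet U$ as a pair $(u,\xi)$, with $u\in\R^N$ and $\xi:\R^d\to\R^N$ linear. With $z$ ranging over the tangent vectors at $y$, define
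\begin{align*}
\mathcal E_y&=\{u\Pi^\perp=0,\ \xi(z)\Pi^\perp=0,\ (\xi(\gamma)+uR)\Pi=0\},\\
\mathcal E^\circ_y&=\{u\Pi=0,\ \xi(z)\Pi=0,\ \xi(\eta)\Pi^\perp=0\}.
\end{align*}
Since $\gamma$ and $\eta$ are transversal, $\mathcal E_y\cap\mathcal E_y^\circ=\{0\}$. Rows of $G(y)$ of the first kind lie in $\mathcal E_y$, and the others lie in $\mathcal E_y^\circ$. So for $y\in O_0$ and every row vector $v$,
\begin{equation}\label{eq:split}
vG(y)\in\mathcal E_y\iff v\Sigma^\perp=0,\qquad vG(y)\in\mathcal E^\circ_y\iff v\Sigma=0 .
\end{equation}
As $\jet U(y)\in\mathcal E_y$, the first assertion follows.

\emph{Step 2: A first order system.} Locally $c\in W^{1,p}$, and $U=cH$, $\partial_jU=c\,\partial_jH$. Put $T_{ij}=\partial_ic\,\partial_jH$. Differentiation gives $\partial_ic\,H=0$ and $\partial_{ij}U=T_{ij}+c\,\partial_{ij}H$. Therefore
\begin{equation}\label{eq:first}
\partial_ic\,H=0,\qquad T_{ij}-T_{ji}=0,\qquad\tfrac12a^{ij}T_{ij}=\cL U-c\,\cL H .
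\end{equation}
Assume from now on that $\cL U$ is admissible. Then \eqref{eq:first} has the form $\partial_ic\,M^i=g$, where $M^i$ and $g$ are locally in $W^{1,p}$.

\emph{Step 3: Regularity.} Let $y\in\partial D\cap O_{\delta/2}$, and flatten the boundary near $y$ to $\{x^1=0\}$ by a $C^2$ map. This leaves $c$ and the form of \eqref{eq:first} unchanged, with $a$ transformed as a tensor and $\gamma$ as a vector.

Let $v\in W^{1,q}$ be supported near $y$, with $v\Sigma^\perp=0$ on the boundary. Put $(w_0,w_1,\dots,w_d)=vG(y)$. The entries of $\partial_iv\,M^i(y)$ are
\[
\partial_iw_0,\qquad\partial_iw_j-\partial_jw_i,\qquad\tfrac12a^{ij}(y)\partial_iw_j .
\]
By \eqref{eq:split}, the boundary values of $vG(y)$ lie in $\mathcal E_y$. So Lemma \ref{lem:dc} applies to each of the $N$ components of $(w_1,\dots,w_d)$, with $h$ equal to zero or to a component of $-w_0R(y)$. Since the $M^i$ are continuous, we obtain, for $v$ supported in a small half-ball,
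\begin{equation}\label{eq:apriori}
\|v\|_{W^{1,q}}\le C\big(\|\partial_iv\,M^i\|_{L^q}+\|v\|_{L^q}\big).
\end{equation}

Suppose that the first derivatives of $c$ are in $L^s$ near $y$, for some $s\in[p,\infty]$. Put $1/q=1/s+1/p$. Then $q>1$, because $p>2$. A tangential difference quotient $\nabla_\epsilon$ with step $\epsilon$ satisfies
\[
\partial_i(\nabla_\epsilon c)M^i=\nabla_\epsilon g-\partial_ic(\cdot+\epsilon)\,\nabla_\epsilon M^i .
\]
The right side is bounded in $L^q$, and $(\nabla_\epsilon c)\Sigma^\perp=0$ on the boundary. Apply \eqref{eq:apriori} to $\nabla_\epsilon c$ times a cut-off. This gives $\partial_ic\in W^{1,q}$ for $i\ge2$ in a smaller half-ball.

If $vM^1=0$, then $vH=0$, $v\partial_jH=0$ for $j\ge2$, and $a^{1j}v\partial_jH=0$. Thus $vG=0$ and $v=0$. So $M^1$ has a right inverse in $W^{1,p}$. From $\partial_1c\,M^1=g-\sum_{i\ge2}\partial_ic\,M^i$ we get $\partial_1c\in W^{1,q}$ as well.

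Hence $c\in W^{2,q}$ near $y$. If $q<d$, Sobolev's inequality lowers $1/s$ by $1/d-1/p>0$. If $q=d$ we may take any finite $s$, and if $q>d$ we may take $s=\infty$. Starting from $s=p$, we reach $s=\infty$ and $q=p$ in finitely many steps.

At interior points the same argument applies, with difference quotients in all directions and the div--curl inequality on $\R^d$. For fixed $\delta$, all radii and bounds are uniform in the centre. This proves that $\chi c\in\WW^{2,p}$. In particular, $c$ is $C^1$ up to the boundary in $O_0$.

\emph{Step 4: The oblique condition.} Let $y\in\partial D\cap O_0$, and view $T$ as a symmetric bilinear map. For every vector $v\in\R^d$, \eqref{eq:first} gives $\partial_vc\,G=(0,T(v,\cdot))$.

Let $z,z'$ be tangent at $y$. By Step 1, $\partial_zc\,\Sigma^\perp=0$. Hence $(0,T(z,\cdot))\in\mathcal E_y$, that is,
\begin{equation}\label{eq:T}
T(z,z')\Pi^\perp=0,\qquad T(\gamma,z)\Pi=0 .
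\end{equation}
By \eqref{eq:ge}, the symmetric matrix $a-\frac12(\nn\cdot a\nn)(\gamma\eta^\top+\eta\gamma^\top)$ annihilates $\nn$. It is therefore a linear combination of matrices $z{z'}^\top$ with $z,z'$ tangent. Using \eqref{eq:T}, \eqref{eq:first} and $c=c\Sigma$ at $y$, we find
\[
(\nn\cdot a\nn)\,T(\gamma,\eta)\Pi^\perp=a^{ij}T_{ij}\Pi^\perp=2(\cL U-c\,\Sigma\,\cL H)\Pi^\perp=0 .
\]
The last equality holds because $\cL U$ and the rows of $\Sigma\cL H$ are admissible. Together with \eqref{eq:T}, this says that $(0,T(\gamma,\cdot))\in\mathcal E_y^\circ$. By \eqref{eq:split}, $\partial_\gamma c\,\Sigma=0$.

\emph{Step 5: The equations.} Apply $\cL$ to $U=cH$ and use $\partial_ic\,H=0$. This gives \eqref{eq:r0}. Next, Leibniz' rule gives
\[
\partial_lT_{ji}-\partial_jT_{li}=\partial_jc\,\partial_{il}H-\partial_lc\,\partial_{ij}H.
\]
Since $T$ is symmetric, we may compute $\partial_jT_{li}$ from $T_{il}=\partial_ic\,\partial_lH$. Thus
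\[
\partial_lT_{ij}=\partial_{ij}c\,\partial_lH+\partial_ic\,\partial_{jl}H+\partial_jc\,\partial_{il}H-\partial_lc\,\partial_{ij}H .
\]
Differentiate the last identity in \eqref{eq:first} with respect to $x^l$ and insert this expression. The result is \eqref{eq:r1}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:push}}\label{sec:glue}

\emph{Step 1: Construction of frames.} We say that a finite family $(U_\mu)$ of row functions \emph{spans} if, for some $\epsilon_0>0$,
\[
\sum_\mu|\jet U_\mu(x)v|^2\ge\epsilon_0|v|^2\qquad\text{for all }x\in\bar D,\ v\in\R^{N(d+1)} .
\]
The products of $1,\sin x^j,\cos x^j$ with the basis vectors of $\R^N$ form such a family.

For a member $U$ of this family, choose $w\in\WW^{2,p}$ with
\[
w=0,\qquad\partial_\nn w=\partial_\eta U\,\Pi^\perp-(\partial_\gamma U+U\Pi R)\Pi\qquad\text{on }\partial D .
\]
On the boundary $\partial_\gamma w=\partial_\eta w=\partial_\nn w$. Hence
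\[
U'=U\Pi+w\in\Dom\cL,\qquad U''=U\Pi^\perp-w\in\Dom\cL^\circ.
\]
Since $U=U'+U''$, the family of all $U'$ and $U''$ spans.

As $\epsilon\to0$, the functions $e^{\epsilon\cL}U'$ stay bounded in $\WW^{2,p}$ and converge to $U'$ in $\LL^p$. By interpolation they converge in $C_b^1$. The same is true of $e^{\epsilon\cL^\circ}U''$. For a small fixed $\epsilon$ we therefore obtain a spanning family of rows of the first and second kind.

Let $H_\nu$ run over the frames formed by $N(d+1)$ of these rows, with associated $G_\nu$ and $\Sigma_\nu$. By the Cauchy--Binet formula, $\sum_\nu(\det G_\nu)^2$ is bounded away from zero. The determinants are uniformly continuous. So there are $\delta>0$ and $\chi_\nu\in C_b^\infty(\bar D)$ with $\sum_\nu\chi_\nu=1$ and $|\det G_\nu|>\delta$ on the support of $\chi_\nu$.

\emph{Step 2: Gluing.} Let $E$ be the block row $(\chi_\nu G_\nu^{-1})_\nu$, let $F$ be the block column $(G_\nu)_\nu$, and let $\Pi'=\bigoplus_\nu\Sigma_\nu$. Then $E,F\in\WW^{1,p}$ and $EF=I$. The blocks of $V=\cQ U$ are $V_\nu=\chi_\nu c_\nu$, where
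\begin{equation}\label{eq:cV}
c_\nu=(\jet U)G_\nu^{-1}=VFG_\nu^{-1}.
\end{equation}
The first assertion of Lemma \ref{lem:frame} gives (a).

Suppose that $\cL U$ is admissible. Then $V\in\WW^{2,p}$. On the support of $\chi_\nu$, \eqref{eq:r0} and \eqref{eq:r1} read
\[
(\jet\cL U)G_\nu^{-1}=L_ac_\nu+\partial_ic_\nu\,A^i_\nu+c_\nu B_\nu .
\]
The coefficients $A_\nu^i,B_\nu$ do not depend on $U$, and their extensions by zero are in $\LL^p$. Multiplying by $\chi_\nu$, we get
\begin{align*}
(\cQ\cL U)_\nu={}&L_aV_\nu+\partial_iV_\nu\,A_\nu^i+V_\nu B_\nu\\
&-(L_a\chi_\nu)c_\nu-a^{ij}\partial_i\chi_\nu\,\partial_jc_\nu-\partial_i\chi_\nu\,c_\nu A_\nu^i .
\end{align*}
On $\partial D$, Lemma \ref{lem:frame} gives $\big(\partial_\gamma V_\nu-(\partial_\gamma\chi_\nu)c_\nu\big)\Sigma_\nu=0$. Substitute \eqref{eq:cV} in these two identities. They become
\[
\cQ\cL U=L_aV+\partial_iV\,A'^i+VB',\qquad(\partial_\gamma V+VR')\Pi'=0,
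\]
with $A'^i,B'\in\LL^p$ and $R'\in\WW^{1,p}$. This defines $\cL'$ and proves (b).

\emph{Step 3: H\"older regularity.} If $\cL$ is of class $s$, then $H_\nu,\cL H_\nu\in C_b^{s,\alpha}$ by Lemma \ref{lem:sch}. So $E,F\in C_b^{s-1,\alpha}$. Suppose $s\ge3$. In Step 2 we may extend $A^i_\nu,B_\nu$ with a smooth cut-off, equal to $1$ on the support of $\chi_\nu$ and supported in $\{|\det G_\nu|>\delta/2\}$; the identities there are unaffected. We make this choice in all cases. The derivatives of $a$ are in $C_b^{s-3,\alpha}$, and $\gamma\in C_b^{s-2,\alpha}$. The formulas above then give $A'^i,B'\in C_b^{s-3,\alpha}$ and $R'\in C_b^{s-2,\alpha}$. Since $s-1<k$, this proves (c).

\emph{Step 4: The case $\cL=\cL_0$.} The constant $1$ is a row of the second kind. We use only frames consisting of $1$ and $d$ rows of the family in Step 1. For these, $\det G_\nu$ is, up to sign, the determinant of the matrix $\tilde G_\nu$ of the $d$ gradients. The Cauchy--Binet argument, applied to the gradients, again gives a partition of unity.

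Delete from $c_\nu$ the coordinate belonging to the row $1$. What remains is $(\DD U)\tilde G_\nu^{-1}$. The deleted coordinate does not occur in \eqref{eq:r1}, because $L$, $L_a$ and $\partial_j$ annihilate constants. Steps 2 and 3 therefore apply with $\DD U$ and $\tilde G_\nu$ in place of $\jet U$ and $G_\nu$.\qed

\end{document}
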